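\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Tail Asymptotics of Heavy-Tailed Cluster Sizes\\ under General Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total progeny vector of a sub-critical multi-type branching process with heavy-tailed offspring, such as the cluster size of a multivariate Hawkes process. Blanchet, Laeven, Wang and Zwart proved that this vector has hidden regular variation when the offspring counts are independent, have distinct tail indices, and connect all types. We remove these three assumptions and write the limiting measures as sums over trees. In their setting we settle two further questions. We give a necessary and sufficient condition for their asymptotics to extend to all sets at positive distance from the more likely cones, and find the exact tails that obstruct the extension. Outside the cone spanned by the mean cluster sizes, we show that the decay is exponential and identify its rate. The main tool is an approximation of the cluster law through the genealogy of its big jumps, valid under a moment condition alone.
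\end{abstract}

\tableofcontents

\section{Introduction}

Aftershocks, defaults and infections come in bursts, because each event can trigger others. In a linear Hawkes process, the burst started by one immigrant is a multi-type branching process \cite{HO}. The size and composition of large clusters therefore govern the extremes of the model; see \cite{BLWZ2} for the resulting sample path large deviations.

Let $B_l=(B_{j\leftarrow l})_{j\in[d]}$ count, by type, the children of a type-$l$ individual, where $[d]=\{1,\dots,d\}$. The total progeny $S_l\in\Z_+^d$ of a type-$l$ ancestor satisfies
\begin{equation}\label{fixed}
S_l\overset{\mathcal D}{=}e_l+\sum_{j\in[d]}\sum_{k=1}^{B_{j\leftarrow l}}S_j^{(k)},\qquad l\in[d],
\end{equation}
where the $S_j^{(k)}$ are independent copies of $S_j$, independent of $B_l$. We study $\P(S_i\in nA)$ as $n\to\infty$, for sub-critical offspring with power-law tails. Earlier work falls into three groups.
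\begin{itemize}
\item \emph{One big jump.} Asmussen and Foss \cite{AF} allow dependent offspring and reducible mean matrices, and obtain the first-order tails of linear functionals of $S_i$. Related results for Hawkes processes are in \cite{KLM}. These results do not give the order of events that need several big jumps.
\item \emph{Several big jumps.} The closest work is that of Blanchet, Laeven, Wang and Zwart \cite[Theorem 3.2]{BLWZ}. They prove hidden regular variation of $S_i$ on each cone spanned by a subset of the vectors $\E S_j$. They assume that the $B_{j\leftarrow l}$ are independent and regularly varying with $d^2$ distinct indices, and that all types are connected. The set $A$ must make a positive angle with every more likely cone, and an example shows that positive distance is not always enough. Outside the largest cone they prove super-polynomial decay. For sums of independent vectors, hidden regular variation is studied in \cite{DF}.
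\item \emph{Light tails.} Hoogendijk, Kryven and Versendaal \cite{HKV} find the exponential decay rate of the point probabilities of $S_i$ when the offspring have exponential moments.
\end{itemize}

The assumptions of \cite{BLWZ} exclude common models. A mark that excites several coordinates at once violates independence, a symmetric network has tied indices, and a feed-forward network is not connected. Our main result, Theorem~\ref{thm:main}, needs none of these assumptions. It applies to every Borel set bounded away from the origin, and it turns the first-order and hidden regular variation of the $B_l$ into that of $S_i$. Its consequences are as follows.
\begin{itemize}
\item Under arbitrary dependence, the limiting measures are sums over rooted trees (Corollary~\ref{cor:dep}).
\item For independent counts on an arbitrary network, the rates involve truncated moments (Corollary~\ref{cor:sparse}). Logarithms can appear even for pure power laws.
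\item Ties between tail indices cause no loss of precision (Corollary~\ref{cor:ties}).
\end{itemize}

For independent regularly varying counts we also treat sets that \cite{BLWZ} leaves open. Let $\alpha_j$ be the smallest tail index among the $B_{j\leftarrow l}$, $l\in[d]$, and let $\alpha_{(1)}\le\alpha_{(2)}$ be the two smallest of the $\alpha_j$. Put
\begin{equation}\label{kappa}
\kappa=\alpha_{(1)}\min\{\alpha_{(2)},2\}.
\end{equation}
Theorem~\ref{thm:near} shows that positive angle can be relaxed to positive distance for every cone with tail index below $\kappa$, and for no cone with index above $\kappa$. It also decides the borderline case and gives exact asymptotics for the example of \cite{BLWZ}. Theorem~\ref{thm:exp} replaces super-polynomial decay by the exact exponential rate.

As in \cite{BLWZ}, we separate big offspring vectors from small ones and control the small ones by a concentration inequality. In place of their recursive pruning, we use one truncation level for each dyadic range of the cluster size. We then count the possible genealogies of the big jumps with a many-to-few formula, in the spirit of \cite{HR}. Sums over trees also appear in exact formulas for the total progeny \cite{CL}.

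Section~\ref{sec:rv} sets out the notion of regular variation that we use. Section~\ref{sec:results} states the results and the proof strategy, and Section~\ref{sec:proofs} gives the proofs. The appendices contain auxiliary results and an example.

\section{Cones and Hidden Regular Variation}\label{sec:rv}

We use the $L_1$ norm. Interiors $A^\circ$ and closures $A^-$ are taken in $\R^d_+$, and
\[
A^r=\{x\in\R_+^d:\operatorname{dist}(x,A)\le r\},\qquad A_r=\{x\in\R^d_+:\operatorname{dist}(x,\R^d_+\setminus A)>r\}.
\]
We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. The constant $C$ may change from line to line. A regularly varying function has \emph{index} $\rho$ if $f(tx)/f(x)\to t^\rho$, so a tail index $\alpha$ corresponds to index $-\alpha$. Potter's bounds and Karamata's theorem are used as in \cite[Sections 1.5--1.6]{BGT}. Let $\nu_\alpha(du)=\alpha u^{-\alpha-1}du$ on $(0,\infty)$.

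\begin{definition}[Separation]
Let $A\subseteq\R^d_+$ be bounded away from $0$, and let $\widehat A$ be the closure of $\{tx:t\ge0,\ x\in A\}$. The set $A$ is \emph{separated} from a closed cone $K$ if $\widehat A\cap K\subseteq\{0\}$.
\end{definition}

This is the condition in \cite{BLWZ} that $A$ be bounded away from an angular enlargement of $K$. For bounded $A$ it is the same as having positive distance from $K$.

\begin{definition}[Stratification]
Let $D=\R^d_+$ or $D=\R^d_+\setminus\{0\}$, and let $P$ be a measure on $\R^d_+$ that is finite on bounded sets. A \emph{stratification} of $P$ on $D$ is a finite family of triples $(E_r,\lambda_r,\mu_r)$ such that:
\begin{itemize}
\item the strata $E_r$ are Borel, invariant under positive scaling, and partition $D$;
\item the rate $\lambda_r$ is regularly varying, and $\mu_r$ is a measure, possibly zero, concentrated on $E_r$;
\item each point of $E_r$ has an open neighbourhood in $D$ on which $\mu_r$ is locally finite and $P(n\,\cdot)/\lambda_r(n)\to\mu_r$ vaguely as $n\to\infty$.
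\end{itemize}
\end{definition}

Classical multivariate regular variation is the case of one stratum. Hidden regular variation along closed cones $\{0\}=K_0\subset\dots\subset K_m=\R^d_+$, as in \cite{LRR}, gives the strata $K_r\setminus K_{r-1}$. A stratum with $\mu_r=0$ records only an upper bound. Products of stratifications on $[0,\infty)$ stratify the product measure.

\section{Tail Asymptotics of $S_i$}\label{sec:results}

\subsection{Main Results}

Fix the type $i$ of the root and write $S=S_i$. Let $M$ be the matrix with columns $\E B_l$.

\begin{assumption}[Sub-Criticality]\label{as:sub}
The spectral radius of $M$ is less than $1$.
\end{assumption}

\begin{assumption}[Heavy Tails]\label{as:rv}
The law of each $B_l$ has a stratification on $\R^d_+\setminus\{0\}$ whose rates have indices less than $-1$.
\end{assumption}

The matrix $H=(\mathbf I-M)^{-1}$ has columns $\bar s_j=\E S_j=(\bar s_{j,l})_{l\in[d]}$. By compactness of $\{1/2\le\norm x\le1\}$, Assumption~\ref{as:rv} implies that
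\begin{equation}\label{moment}
\E\norm{B_l}^p<\infty\quad\text{for all $l$ and some }p\in(1,2].
\end{equation}

For $c\in\Z_+^d$ define the weighted offspring measure
\[
P_{l,c}(dx)=\prod_{j\in[d]}\binom{x_j}{c_j}\,\P(B_l\in dx).
\]
A stratification of $P_{l,c}$ is \emph{admissible} in either of two cases:
\begin{itemize}
\item $\norm c\le1$, its domain is $\R^d_+\setminus\{0\}$, and its indices are less than $\norm c-1$;
\item $\norm c\ge2$, its domain is $\R^d_+$, and its indices are at most $\norm c-1$.
\end{itemize}
Admissible stratifications always exist. A stratification $(E_r,\lambda_r,\mu_r)$ of $B_l$ \emph{induces} the triples
\begin{equation}\label{induced}
\Big(E_r,\ n^{\norm c}\lambda_r(n),\ \prod_j\frac{x_j^{c_j}}{c_j!}\,\mu_r(dx)\Big),
\quad\text{together with }\big(\{0\},n^{\norm c-1},0\big)\text{ if }\norm c\ge2.
\end{equation}
The last triple is valid because $P_{l,c}(\norm x\le n)=O(n^{\norm c-p})$. We fix an admissible stratification for each $(l,c)$, not necessarily the induced one.

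\begin{definition}[Skeleton and Pattern]
A \emph{skeleton} $\tau$ is a finite rooted plane tree whose nodes $a$ carry labels $(j_a,l_a)\in[d]^2$ such that:
\begin{itemize}
\item $j_a=i$ at the root;
\item the labels $j_b$ of siblings are non-decreasing from left to right;
\item the weight $\omega_\tau=\prod_a\bar s_{j_a,l_a}$ is positive.
\end{itemize}
Let $c_{a,j}$ be the number of children $b$ of $a$ with $j_b=j$. The node $a$ is a \emph{fork} if $\norm{c_a}\ge2$. A \emph{pattern} $\pi$ is a skeleton together with one stratum $r_a$ of $P_{l_a,c_a}$ for each node. Its rate, cone and measure are
\[
\lambda_\pi=\prod_a\lambda_{r_a},\qquad K_\pi=H\sum_aE_{r_a}^-,\qquad
\CC_\pi(\cdot)=\omega_\tau\int\one\Big\{H\sum_ax_a\in\cdot\Big\}\prod_a\mu_{r_a}(dx_a).
\]
\end{definition}

The cone $K_\pi$ is closed, since the cones $E_{r_a}^-$ lie in $\R^d_+$. As $\sum_a(\norm{c_a}-1)=-1$, the index of $\lambda_\pi$ is at most $-1-\eta\,\#\{\text{non-forks}\}$ for a fixed $\eta>0$. A tree has fewer forks than leaves. Hence only finitely many patterns have index above any given level.

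\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:sub} and~\ref{as:rv} hold, and let the Borel set $A\subseteq\R^d_+$ be bounded away from $0$. Let $\Pi(A)$ be the set of patterns $\pi$ such that $A$ is not separated from $K_\pi$. Suppose that $\lambda(n)\ge n^{-\gamma}$ for some $\gamma>0$ and all large $n$. Let $n\to\infty$ along a sequence on which $\vartheta_\pi=\lim\lambda_\pi(n)/\lambda(n)$ exists and is finite for every $\pi\in\Pi(A)$. Then, with $\CC=\sum_{\pi\in\Pi(A):\,\vartheta_\pi>0}\vartheta_\pi\CC_\pi$,
\begin{equation}\label{main}
\CC(A^\circ)\le\liminf\frac{\P(S\in nA)}{\lambda(n)}\le\limsup\frac{\P(S\in nA)}{\lambda(n)}\le\CC(A^-)<\infty.
\end{equation}
\end{theorem}

If $\Pi(A)$ is non-empty, take $\lambda$ to be the sum of the rates of largest index in $\Pi(A)$. Every sequence then has a subsequence on which the limits $\vartheta_\pi$ exist. If $\Pi(A)$ is empty, the decay is super-polynomial.

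For the induced stratifications, skeletons reduce to ordinary rooted trees. Consider a tuple $\mathbf r=(r_1,\dots,r_m)$, where $r_a$ is a stratum of $B_{l_a}$ and repetitions are allowed. Put
\begin{gather}
\lambda_{\mathbf r}(n)=n^{m-1}\prod_a\lambda_{r_a}(n),\qquad K_{\mathbf r}=H\sum_aE_{r_a}^-,\nonumber\\
\CC_{\mathbf r}(\cdot)=\frac1{m!}\int\one\Big\{H\sum_ax_a\in\cdot\Big\}\sum_{\mathsf T}\bar s_{i,l_o}\prod_{(a\to b)\in\mathsf T}(Hx_a)_{l_b}\ \prod_a\mu_{r_a}(dx_a).\label{tree}
\end{gather}
Here $\mathsf T$ runs over the rooted trees on $[m]$, $o$ is the root of $\mathsf T$, and edges point away from $o$.

\begin{corollary}[Arbitrary Dependence]\label{cor:dep}
Theorem~\ref{thm:main} holds with tuples $\mathbf r$ in place of patterns. If $M$ is irreducible, then $\CC_{\mathbf r}\ne0$ whenever all $\mu_{r_a}$ are non-zero.
\end{corollary}

\begin{remark}[Hawkes Clusters with a Common Mark]
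Suppose that, given a mark $Y_l$, the coordinates of $B_l$ are independent Poisson variables with mean vector $Y_lb_l$, $b_l\neq0$. Let $Y_l$ have mean $1$ and a regularly varying tail with tail index $\alpha>1$. One stratum is the ray through $b_l$, with rate $\P(Y_l>n)$ and measure the image of $\nu_\alpha$ under $u\mapsto ub_l$. By Poisson concentration, its complement carries the zero measure at any power rate. The cones of $S$ are thus spanned by the vectors $Hb_l=\bar s_l-e_l$, instead of the $\bar s_l$ of the independent case.
\end{remark}

If $M$ is reducible, the tree sum in \eqref{tree} can vanish. Finer stratifications then give the correct order. Let $B$ be a count with tail $\bar F$, and let $k\in\Z_+$. We attach the following triples to the measure $\binom xk\P(B\in dx)$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
case & stratum & rate & measure\\ \hline
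tail index $\alpha<k$ & $[0,\infty)$ & $n^k\bar F(n)$ & $x^k\nu_\alpha(dx)/k!$\\
tail index $\alpha\ge k$ & $(0,\infty)$ & $n^k\bar F(n)$ & $x^k\nu_\alpha(dx)/k!$\\
 & $\{0\}$ & $\E[\binom Bk;B\le n]$ & $\delta_0$\\
all moments finite, $\E\binom Bk>0$ & $\{0\}$ & $\E\binom Bk$ & $\delta_0$
\end{tabular}
\end{center}

\begin{corollary}[Arbitrary Networks]\label{cor:sparse}
Let Assumption~\ref{as:sub} hold, and let each $B_l$ have independent coordinates. Suppose that each $B_{j\leftarrow l}$ either has a regularly varying tail with tail index greater than $1$, or has all moments finite (it may vanish). Then Theorem~\ref{thm:main} holds with the patterns whose strata are products of the triples in the table, the origin being excluded at non-forks. For each such pattern, the support of $\CC_\pi$ is $K_\pi$.
\end{corollary}

We now turn to the setting of \cite{BLWZ}, with ties allowed.

\begin{assumption}[Independent Regularly Varying Counts]\label{as:ind}
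Each $B_l$ has independent coordinates, and each $B_{j\leftarrow l}$ has a regularly varying tail with tail index $\alpha_{j\leftarrow l}>1$.
\end{assumption}

All $\bar s_{j,l}$ are then positive. Put $\alpha_j=\min_l\alpha_{j\leftarrow l}$ and
\[
\bar F_j(n)=\sum_l\P(B_{j\leftarrow l}>n),\qquad h_{a,j}(n)=\sum_l\bar s_{a,l}\,\P(B_{j\leftarrow l}>n)\asymp\bar F_j(n).
\]
For non-empty $J\subseteq[d]$, let $K_J$ be the convex cone spanned by $(\bar s_j)_{j\in J}$, and put
\begin{gather*}
\alpha(J)=1+\sum_{j\in J}(\alpha_j-1),\qquad\lambda_J(n)=n^{|J|-1}\prod_{j\in J}\bar F_j(n),\\
\Lambda_{J,n}(\cdot)=n^{|J|-1}\sum_{\mathsf T}h_{i,o}(n)\int\one\Big\{\sum_{j\in J}u_j\bar s_j\in\cdot\Big\}\prod_{(a\to b)\in\mathsf T}u_ah_{a,b}(n)\prod_{j\in J}\nu_{\alpha_j}(du_j),
\end{gather*}
where $\mathsf T$ runs over the rooted trees on $J$.

\begin{corollary}[Ties]\label{cor:ties}
Let Assumptions~\ref{as:sub} and~\ref{as:ind} hold. Let $\mathcal J$ be a non-empty family of sets with a common value $\alpha(J)=\alpha_0$, and put $\lambda=\sum_{J\in\mathcal J}\lambda_J$. Let the Borel set $A$ be bounded away from $0$ and separated from every $K_{J'}$ with $J'\notin\mathcal J$ and $\alpha(J')\le\alpha_0$. Then
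\begin{equation}\label{ties}
\sum_{J\in\mathcal J}\Lambda_{J,n}(A^\circ)-o(\lambda(n))\le\P(S\in nA)\le\sum_{J\in\mathcal J}\Lambda_{J,n}(A^-)+o(\lambda(n))=O(\lambda(n)).
\end{equation}
\end{corollary}

If the $\alpha_{j\leftarrow l}$ are distinct and $\mathcal J=\{J\}$, this is the main estimate of \cite[Theorem 3.2]{BLWZ}. Their ``types'' are obtained by grouping the trees $\mathsf T$ according to their generations.

The next result concerns sets that come close to the cones in angle. Write $w(x)=(\mathbf I-M)x$, so that $x=\sum_jw_j(x)\bar s_j$, and put $W=w(S)$. Let $\beta_j=\min\{\alpha_j,2\}$. Let $Z_j$ be the centred stable variable with $\E e^{-\theta Z_j}=\exp(\theta^{\beta_j})$ for $\theta\ge0$; it is Gaussian when $\beta_j=2$. Define
\begin{gather*}
\psi_{j,l}(\theta)=\log\E e^{-\theta(B_{j\leftarrow l}-M_{jl})},\qquad t_{a,j}(n)=\Big(\sum_l\bar s_{a,l}\,\psi_{j,l}(1/n)\Big)^{-1},\\
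G_j(n)=\sum_{a\ne j}\E\big[\max\{-Z_j,0\}^{\alpha_a\beta_j}\big]\,h_{i,a}\big(t_{a,j}(n)\big),\qquad G=\sum_jG_j.
\end{gather*}
By Lemma~\ref{lem:laplace}, $t_{a,j}$ has index $\beta_j$. So $G$ has index $-\min_{a\ne j}\alpha_a\beta_j=-\kappa$, with $\kappa$ as in \eqref{kappa}. Finally, let $K_{\le J}$ be the union of $\{0\}$ and the cones $K_{J'}$ with $J'\ne J$ and $\alpha(J')\le\alpha(J)$.

\begin{theorem}\label{thm:near}
Let $d\ge2$, and let Assumptions~\ref{as:sub} and~\ref{as:ind} hold.
\begin{enumerate}
\item[(i)] For every $j\in[d]$,
\[
\P(W_j<-n)\sim G_j(n),\qquad\P(W_j>n)\sim h_{i,j}(n)+G_j(n).
\]
\item[(ii)] The estimate \eqref{ties} with $\mathcal J=\{J\}$ holds for every Borel set $A$ at positive distance from $K_{\le J}$ if and only if
\begin{equation}\label{iff}
G(n)=o(\lambda_J(n))\qquad\text{and}\qquad|J|-1<\min_{j\in J}\alpha_j.
\end{equation}
In particular, it holds if $\alpha(J)<\kappa$ and fails if $\alpha(J)>\kappa$.
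\end{enumerate}
\end{theorem}

\begin{remark}[The Example of Blanchet, Laeven, Wang and Zwart]
In \cite[Appendix B]{BLWZ}, $d=2$, $i=1$, $\alpha_1>2$, $\alpha_2>2\alpha_1$, and $A$ has the form $\{|w_2|>c\}$. There it is observed that a jump of order $n^2$ creates Gaussian fluctuations of order $n$, which gives a lower bound of order $n^{-2\alpha_1}$. Part (i) gives
\[
\P(|W_2|>n)\sim\E|\xi|^{2\alpha_1}\,h_{1,1}(n^2),\qquad\xi\sim\mathcal N\Big(0,\sum_l\bar s_{1,l}\operatorname{Var}B_{2\leftarrow l}\Big).
\]
Part (ii) shows that $2\alpha_1$ is the exact threshold for $\alpha_2$.
\end{remark}

Our last theorem covers the sets separated from the largest cone. For $\theta,x\in\R^d_+$ let
\[
\Phi_\theta(x)=-\theta\cdot w(x)-\sum_{j,l}x_l\,\psi_{j,l}(\theta_j),\qquad\Gamma(x)=\sup_{\theta\in\R^d_+}\Phi_\theta(x).
\]
This is the rate function of \cite{HKV}, with the supremum restricted to the tilts that heavy tails permit.

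\begin{theorem}\label{thm:exp}
Let Assumptions~\ref{as:sub} and~\ref{as:ind} hold, and let the Borel set $A$ be separated from $K_{[d]}$. Then
\[
-\inf_{A^\circ}\Gamma\le\liminf_{n\to\infty}\frac{\log\P(S\in nA)}n\le\limsup_{n\to\infty}\frac{\log\P(S\in nA)}n\le-\inf_A\Gamma<0.
\]
\end{theorem}

\begin{remark}[Scope]
If the offspring are dependent and $M$ is reducible, Theorem~\ref{thm:main} may need finer stratifications than \eqref{induced} to give a non-zero limit. Theorems~\ref{thm:near} and~\ref{thm:exp} are proved only under Assumption~\ref{as:ind}. When \eqref{iff} fails, we do not give asymptotics for every set at positive distance from $K_{\le J}$, only for the half-spaces in part (i) and the sets covered by the other results.
\end{remark}

\subsection{Proof Strategy}

Let $S^z$ be the total progeny of a forest with $z_j$ roots of type $j$, so that $\E S^z=Hz$. Visit its $\sigma=\norm{S^z}$ vertices in breadth-first order. Let $l(k)$ and $X_k$ be the type and offspring vector of the $k$th vertex. The event $\{\sigma\ge k\}$ and the type $l(k)$ are determined by the first $k-1$ steps. Given these steps, $X_k$ has the law of $B_{l(k)}$. Every vertex is a root or a child, so
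\begin{equation}\label{identity}
w(S^z)=z+\sum_{k\le\sigma}\big(X_k-Me_{l(k)}\big).
\end{equation}
Unless a forest is mentioned, $z=e_i$. We also write $X_v$ for the offspring vector of a vertex $v$.

On $\{\sigma\le N\}$, the small terms in \eqref{identity} cancel. Thus $S$ is close to $H\sum X_v$, summed over the vertices with many children. These vertices and their common ancestors form a skeleton. Its intensity is described by the measure
\[
Q_{u,m}(\cdot)=\sum_{|\tau|\le m}\omega_\tau\int\one\Big\{H\sum_ax_a\in\cdot\,,\ \norm{x_a}>u\text{ at all non-forks}\Big\}\prod_aP_{l_a,c_a}(dx_a),
\]
where $|\tau|$ is the number of nodes. The key estimate does not use regular variation.

\begin{proposition}\label{prop:skel}
Let Assumption~\ref{as:sub} and \eqref{moment} hold, and let $\epsilon\in(0,1)$ and $\gamma>0$. There are $m_0$ and $\delta_0>0$ with the following property. If $m\ge m_0$ and $0<\delta\le\delta_0$, then for all large $N$ and all Borel sets $A\subseteq\{x \in \R^d_+:\epsilon N<\norm x\le N\}$,
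\[
(1-\epsilon)\,Q_{\delta N,m}(A_{\epsilon N})\le\P(S\in A)\le Q_{\delta N,m}(A^{\epsilon N})+N^{-\gamma}.
\]
\end{proposition}

Theorem~\ref{thm:main} follows by passing to the limit in $Q$ and summing over dyadic scales. For Theorem~\ref{thm:near} we keep track of deviations of order $n$ in clusters of size $N\gg n$. Theorem~\ref{thm:exp} combines exponential tilting with one big jump at the root.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:local}
Let $\mathcal B$ be a finite set of patterns, and put $O=\R^d_+\setminus(\{0\}\cup\bigcup_{\pi\in\mathcal B}K_\pi)$. Let $\lambda(n)\ge n^{-\gamma}$ for large $n$. Suppose that along some sequence $\lambda_\pi(n)/\lambda(n)\to\vartheta_\pi<\infty$ for all $\pi\notin\mathcal B$. Then $\CC'=\sum_{\pi\notin\mathcal B}\vartheta_\pi\CC_\pi$ is locally finite on $O$, and $\P(S\in n\,\cdot)/\lambda(n)\to\CC'$ vaguely on $O$ along this sequence.
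\end{lemma}

\begin{proof}
Fix a skeleton $\tau$. Let $\Omega_\tau$ be the open set of those $(x_a)\in(\R^d_+)^\tau$ with $H\sum_ax_a\in O$ and $x_a\ne0$ at all non-forks. Each point of $\Omega_\tau$ lies in exactly one product of strata, which defines a pattern $\pi$. Since $H\sum_ax_a\in K_\pi$, we have $\pi\notin\mathcal B$. On a product neighbourhood of this point,
\[
\lambda(n)^{-1}\bigotimes_aP_{l_a,c_a}(n\,\cdot)\longrightarrow\vartheta_\pi\bigotimes_a\mu_{r_a}\quad\text{vaguely}.
\]
These local limits agree on overlaps. By a partition of unity, the left side converges vaguely on $\Omega_\tau$ to a locally finite measure $\mathfrak m_\tau$. On each product of strata, $\mathfrak m_\tau$ equals the corresponding $\vartheta_\pi\bigotimes_a\mu_{r_a}$. So on $O$, the measure $\CC'$ is the sum over $\tau$ of the images of $\omega_\tau\mathfrak m_\tau$ under $(x_a)\mapsto H\sum_ax_a$.

Let $F\subset O$ be compact. Choose $R$ and a small $\epsilon$ such that $F\subseteq\{\epsilon R<\norm x\le R\}$ and $F^{\epsilon R}\subset O$. Apply Proposition~\ref{prop:skel} with $N=Rn$ and exponent $\gamma+1$. Since $\norm{Hx}\ge\norm x$ on $\R^d_+$, the set
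\[
L_\tau=\Big\{(x_a):H\sum_ax_a\in F^{\epsilon R},\ \norm{x_a}\ge\delta R\text{ at all non-forks}\Big\}
\]
is compact in $\Omega_\tau$. Therefore
\begin{equation}\label{upper}
\limsup\frac{\P(S\in nF)}{\lambda(n)}\le\sum_{|\tau|\le m}\omega_\tau\mathfrak m_\tau(L_\tau)\le\CC'(F^{\epsilon R}),
\end{equation}
and the middle term is finite.

Now let $U$ be open with compact closure in $O$. The lower bound of the proposition gives
\[
\liminf\frac{\P(S\in nU)}{\lambda(n)}\ge(1-\epsilon)\sum_{|\tau|\le m}\omega_\tau\mathfrak m_\tau\Big(H\sum_ax_a\in U_{\epsilon R},\ \norm{x_a}>\delta R\text{ at all non-forks}\Big).
\]
Let $\delta\downarrow0$, then $m\uparrow\infty$, then $\epsilon\downarrow0$. The right side tends to $\CC'(U)$. By \eqref{upper} with $F=U^-$, this value is finite. So $\CC'$ is locally finite, and we may let $\epsilon\downarrow0$ in \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
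Let $\mathcal B$ be the set of patterns for which $\lambda_\pi/\lambda$ has no finite limit along the given sequence. It is finite and disjoint from $\Pi(A)$. Hence $\widehat A\setminus\{0\}\subseteq O$, and $\CC'=\CC$ on $A^-$. Lemma~\ref{lem:local} gives the lower bound in \eqref{main}. It also gives the upper bound for $A\cap\{\norm x\le R\}$, for each $R$.

To treat $\norm x>R$, let $\lambda^*(N)$ be the sum of $N^{-\gamma-1}$ and the finitely many $\lambda_\pi(N)$ with $\pi\notin\mathcal B$ and index at least $-\gamma-1$. Every sequence $N\to\infty$ has a subsequence on which Lemma~\ref{lem:local} applies to $\lambda^*$. With $F=\widehat A\cap\{1/2\le\norm x\le1\}$, it follows that $\P(S\in NF)=O(\lambda^*(N))$ as $N\to\infty$. All terms of $\lambda^*$ have index at most $-1$, so Potter's bounds give
\[
\P(S\in nA,\ \norm S>Rn)\le\sum_{k\ge1}\P(S\in2^kRnF)\le CR^{-1/2}\lambda^*(n)\le CR^{-1/2}\lambda(n)
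\]
along the given sequence. Letting $R\to\infty$ proves the upper bound. It also proves $\P(S\in nA)=O(\lambda(n))$.

Finally, choose an open set $A'\supseteq A^-$ that is bounded away from $0$ and separated from all $K_\pi$, $\pi\in\mathcal B$. The same arguments give $\CC'(A')\le\liminf\P(S\in nA')/\lambda(n)<\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:skel}}

Order the children of each vertex by type, and then by birth. Call a non-empty set $U$ of vertices \emph{closed} if it contains the most recent common ancestor of any two of its elements. Join each element of $U$ to its nearest strict ancestor in $U$. This gives a rooted plane tree. Its distinct branches at a node $a$ descend from distinct children of $a$, because $U$ is closed.

Label each node $b$ by its type $l_b$ and by the type $j_b$ of the child of its parent node from which it descends. For the top node, put $j_b=i$. The result is the skeleton of $U$. For every skeleton $\tau$ and every $f\ge0$,
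\begin{equation}\label{many}
\E\sum_{U\text{ with skeleton }\tau}f\big((X_a)_{a\in U}\big)=\omega_\tau\int f\big((x_a)\big)\prod_aP_{l_a,c_a}(dx_a).
\end{equation}
This follows by induction on $|\tau|$, for all root types at once. There are on average $\bar s_{j_a,l_a}$ choices for the top node $a$. Given its offspring vector $x$, there are $\prod_j\binom{x_j}{c_{a,j}}$ ways to choose the children that lead to its branches. These children start independent trees.

Call a vertex \emph{big} if $\norm{X_v}>\delta N$. Let $V$ be the set of big vertices and $\widehat V$ the smallest closed set containing $V$. If $V\ne\emptyset$, then $|\widehat V|<2|V|$, and all elements of $\widehat V\setminus V$ are forks.

\medskip\noindent\textbf{Upper bound.}
Centre the vectors $X_k\one\{\norm{X_k}\le\delta N\}$ by their conditional means. Each coordinate is then a martingale difference bounded by $\delta N$, with conditional variance at most $C(\delta N)^{2-p}$. By Lemma~\ref{lem:freedman}, its partial sums up to step $N\wedge\sigma$ exceed $\epsilon'N$ in absolute value with probability $O(N^{-(p-1)\epsilon'/\delta})$. The truncation changes the total mean by at most $N\max_l\E[\norm{B_l};\norm{B_l}>\delta N]=o(N)$. Take $\epsilon'$ small, and then $\delta$ small. By \eqref{identity}, outside an event of probability $o(N^{-\gamma})$,
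\[
\sigma\le N\quad\Longrightarrow\quad\Big\|S-H\sum_{v\in V}X_v\Big\|\le\epsilon N/2.
\]

Let $k_0=\lceil\gamma/(p-1)\rceil$ and $m_0=2k_0$. By Lemma~\ref{lem:count},
\[
\P(\sigma\le N,\ |V|\ge k_0)=O(N^{k_0-1-pk_0})=o(N^{-\gamma}).
\]
Suppose that $S\in A$ and that neither exceptional event occurs. Then $V\ne\emptyset$, since $\norm S>\epsilon N$, and $|\widehat V|\le m_0$. The vertices of $\widehat V\setminus V$ add at most $Ck_0\delta N\le\epsilon N/2$ to $H\sum X_v$, if $\delta$ is small. So there is a closed set $U$ with at most $m$ elements, whose non-forks are big, such that $H\sum_UX_v\in A^{\epsilon N}$. By \eqref{many}, the expected number of such sets is $Q_{\delta N,m}(A^{\epsilon N})$.

\medskip\noindent\textbf{Lower bound.}
Let $\bar s^L_{j,l}$ be the expected number of type-$l$ vertices in a type-$j$ tree that have depth at most $L$ and whose strict ancestors all have at most $L$ children. Then $\bar s^L_{j,l}\uparrow\bar s_{j,l}$. Fix $L$ such that $\prod_a\bar s^L_{j_a,l_a}\ge(1-\epsilon/2)\omega_\tau$ whenever $|\tau|\le m$.

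Call a closed set $U$ \emph{good} if $|U|\le m$, its non-forks are big, $H\sum_UX_v\in A_{\epsilon N}$, and each path counted by a factor $\bar s_{j_a,l_a}$ in \eqref{many} obeys the restriction just described. The proof of \eqref{many} shows that the expected number of good sets is at least $(1-\epsilon/2)Q_{\delta N,m}(A_{\epsilon N})$.

Fix a possible set $U$, and condition on the offspring of $U$ and of all its ancestors. These data determine whether $U$ is good; suppose that it is. The other vertices form an independent forest with root vector $z$, where $\norm{z-\sum_UX_v}$ and $\norm{S-S^z}$ are bounded in terms of $m$ and $L$. Also $\norm z\le2N$ for large $N$. Uniformly in such $z$, the weak law of large numbers gives $\P(\norm{S^z-Hz}>\epsilon N/2)\to0$. The forest contains a big vertex with probability at most
\[
\norm{Hz}\max_l\P(\norm{B_l}>\delta N)=O(N^{1-p}).
\]
So for large $N$, with conditional probability at least $1-\epsilon/2$, we have $S\in A$ and $V\subseteq U$. In that case $U=\widehat V$, because the non-forks of $U$ are big and each fork is the most recent common ancestor of two leaves. The events $\{U=\widehat V\}$ are disjoint for different $U$. Summing over $U$ completes the proof.\qed

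\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:dep}]
Use the triples \eqref{induced}. Suppose that a pattern has $m'$ forks with stratum $\{0\}$ and $m$ other nodes. Since $\sum_a\norm{c_a}=m+m'-1$, it has the rate and cone of the tuple formed by these $m$ nodes. Its measure vanishes if $m'>0$.

For $m'=0$, number the nodes in all $m!$ ways and forget the plane order. Each rooted tree on $[m]$, with given labels, arises from $\prod_{a,j}c_{a,j}!$ plane orders. This cancels the factorials in \eqref{induced}. An edge $a\to b$ now has weight $x_{a,j_b}\bar s_{j_b,l_b}$, and summing over $j_b$ gives $(Hx_a)_{l_b}$. This proves \eqref{tree}. If $M$ is irreducible, all entries of $H$ are positive, so the tree sum is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
On $(0,\infty)$, the convergence in the table follows from regular variation. If $k>\alpha$, Karamata's theorem gives $\E[\binom Bk;B\le\eta n]\sim C\eta^{k-\alpha}n^k\bar F(n)$, so the convergence extends to $[0,\infty)$. If $k\le\alpha$, this truncated moment is slowly varying, which gives the limit $\delta_0$ near $0$. For a count with all moments finite, give each of the strata $\{0\}$ and $(0,\infty)$ that is not listed the zero measure and the rate $n^{-\gamma-2}$.

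Every one-dimensional rate has index at most $\max\{k-1,0\}$. For $k\le1$, the rate on $(0,\infty)$ has index less than $k-1$. So the product stratifications are admissible. A pattern that uses an unlisted stratum has index at most $-\gamma-2$, and hence $\vartheta_\pi=0$. Each listed measure has the closure of its stratum as support, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ties}]
Stratify $B_l$ by the open coordinate faces. The face indexed by $J$ has rate $\prod_{j\in J}\P(B_{j\leftarrow l}>n)$ and measure $\bigotimes_{j\in J}\nu_{\alpha_{j\leftarrow l}}$. A tuple of faces $J_1,\dots,J_m$ with union $J$ has cone $K_J$. Its rate is $O(\lambda_J)$. The rate is $o(\lambda_J)$ unless the faces are distinct singletons $\{j\}$ whose types $l_j$ satisfy $\alpha_{j\leftarrow l_j}=\alpha_j$.

For these leading tuples, the $m!$ orderings cancel the factor in \eqref{tree}, and $(Hx_a)_{l_b}=u_a\bar s_{a,l_b}$. Summing over the types $l_b$ produces the factors $h_{a,b}(n)$, up to terms of smaller order.

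For $J\in\mathcal J$, the set $A$ is separated from the proper faces of $K_J$. So on $A^-\cap K_J$, the coordinates $u_j$ are comparable to each other and bounded below. Each integral in $\Lambda_{J,n}$ defines a homogeneous measure of degree $-\alpha(J)<0$, and is therefore finite on $A^-$. Now apply Corollary~\ref{cor:dep} along subsequences on which the ratios of the leading rates to $\lambda$ converge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:near}}

Put
\[
v_j(u)=\sum_l\E[(B_{j\leftarrow l}\wedge u)^2],\qquad t_j(n)=n^2/v_j(n).
\]
By Lemma~\ref{lem:laplace}, $t_j\asymp t_{a,j}$ has index $\beta_j$. Also $t_j(n)\le Cn^2$ and $t_j(n)\bar F_j(n)\le1$. Since $\sigma=\sum_aW_a\norm{\bar s_a}$, there is $c_0>0$ such that $\{N/2<\sigma\le N\}$ is covered by the events
\[
D_a(N)=\{N/2<\sigma\le N,\ W_a>c_0N\},\qquad a\in[d].
\]

\begin{lemma}\label{lem:scale}
Let $\rho,q,\gamma>0$. There are $\delta'>0$ and $C$ such that the following bounds hold for all large $n\le N$, all $j\ne a$, and all $J\subseteq[d]\setminus\{a\}$:
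\begin{align}
\P\big(D_a(N),\ X_{k,a}\le\delta'N\ \forall k\le\sigma\big)&\le CN^{-\gamma},\label{s0}\\
\P\big(D_a(N)\big)&\le C\bar F_a(N),\label{s1}\\
\P\big(D_a(N),\ W_j<-\rho n\big)&\le C\bar F_a(N)\big(N/t_j(n)\big)^q,\label{s2}\\
\P\big(D_a(N),\ W_j>\rho n\ \forall j\in J\big)&\le C\bar F_a(N)\Big[\prod_{j\in J}N\bar F_j(n)+\sum_{j\in J}\big(N/t_j(n)\big)^q\Big].\label{s3}
\end{align}
\end{lemma}

\begin{proof}
For a level $u$, let $Y_j$ be the martingale obtained by centring $X_{k,j}\one\{X_{k,j}\le u\}$, stopped at $\sigma$. Its increments are bounded by $u$ and have conditional variance at most $v_j(u)$. By \eqref{identity} and Karamata's theorem, on $\{\sigma\le N\}$,
\begin{equation}\label{split}
W_j=\one\{j=i\}+\sum_{k\le\sigma}X_{k,j}\one\{X_{k,j}>u\}+Y_j(\sigma)-b_j,\qquad0\le b_j\le CNv_j(u)/u.
\end{equation}

First take $j=a$ and $u=\delta'N$. The function $v_a(N)/N$ has negative index. So $b_a=o(N)$, and Lemma~\ref{lem:freedman} gives \eqref{s0} for small $\delta'$. We may assume $\gamma>\alpha_a+q$. Then $N^{-\gamma}$ is absorbed by the right sides of \eqref{s1}--\eqref{s3}, because $t_j(n)\le CN^2$. Let $T$ be the first step $k$ with $X_{k,a}>\delta'N$. Then $\P(T<\infty)\le\E[\sigma]\bar F_a(\delta'N)$, which proves \eqref{s1}. Summing \eqref{s1} over dyadic $N$ shows that $\E\sigma^p<\infty$ for some $p>1$.

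For $j\ne a$, take $u=\delta n$, where $\delta\le\rho/10$ and $(1-1/p)\rho/(5\delta)\ge q$. By \eqref{s1}, we may assume that $N/t_j(n)$ is below a small constant for each relevant $j$. Then $b_j\le\rho n/4$. Put
\[
\mathcal Y_j=\Big\{\max_{k\le N}|Y_j(k)|\ge\rho n/2\Big\}.
\]
By \eqref{split}, $W_j<-\rho n$ implies $\mathcal Y_j$. Likewise, $W_j>\rho n$ implies either $\mathcal Y_j$ or $X_{k,j}>\delta n$ for some $k\le\sigma$.

Lemma~\ref{lem:freedman} bounds the probability of a deviation of size $\rho n/5$ within $N$ steps by $\varpi=2(CN/t_j(n))^{\rho/(5\delta)}$. On $\{T\le N\}\cap\mathcal Y_j$, such a deviation occurs either before step $T$ or in the increments after step $T$. The second case has probability at most $\P(T<\infty)\varpi$. For the first, sum over the value of $T$ and use H\"older's inequality. This gives the bound
\[
\bar F_a(\delta'N)\,\E\Big[\sigma;\ \max_{k\le N}|Y_j(k)|\ge\rho n/5\Big]\le C\bar F_a(N)\,\varpi^{1-1/p}.
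\]
Hence $\P(T\le N,\ \mathcal Y_j)\le C\bar F_a(N)(N/t_j(n))^q$, which proves \eqref{s2}.

For \eqref{s3}, it remains to bound the probability that, within $N$ steps, coordinate $a$ exceeds $\delta'N$ and each coordinate $j\in J$ exceeds $\delta n$. Split according to which exceedances occur at the same vertex. Lemma~\ref{lem:count} and the independence of the coordinates bound each case by $CN^{|J|}\bar F_a(N)\prod_{j\in J}\bar F_j(n)$.
\end{proof}

Below, sums over $N$ run over a dyadic sequence that starts at a constant multiple of $n$. Fix $q=1+\max_a\alpha_a$. By Potter's bounds, for $\epsilon\in(0,1]$ and large $n$ and $t$,
\begin{equation}\label{dyadic}
\sum_{N\le\epsilon t}(N/t)^q\bar F_a(N)+\sum_{N>t/\epsilon}\bar F_a(N)\le C\epsilon^{1/2}\bar F_a(t).
\end{equation}

\begin{proof}[Proof of Part (i)]
Fix $j$. Put $t=t_j(n)$ and $g=\sum_{a\ne j}\bar F_a(t)\asymp G_j(n)$. For $\delta>0$, let $T$ now be the first step $k$ at which $X_{k,a}>\delta t_{a,j}(n)$ for some $a\ne j$. We claim that
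\begin{equation}\label{first}
\P(T<\infty,\ \pm W_j>n)=\sum_{a\ne j}h_{i,a}\big(t_{a,j}(n)\big)\int_\delta^\infty\P\big(\pm u^{1/\beta_j}Z_j>1\big)\,\nu_{\alpha_a}(du)+o(g).
\end{equation}

Given any history of the first $k-1$ steps with $\sigma\ge k$, the probability that $T=k$ is $O(g)$. The probabilities of all such histories, over all $k$, sum to $\E\sigma<\infty$. By dominated convergence we may therefore fix one history. It contains no exceedance when $n$ is large, and it determines the type $l=l(k)$.

Two coordinates of $X_k$ exceed their levels with probability $o(g)$. Given that coordinate $a$ does, $X_{k,a}/t_{a,j}(n)$ converges in law to $\nu_{\alpha_{a\leftarrow l}}$ conditioned on $(\delta,\infty)$. The other coordinates keep their laws, by independence. The unvisited vertices start a forest with root vector $z$, where $z-X_{k,a}e_a$ and $W_j-w_j(S^z)$ are tight. Lemma~\ref{lem:stable} then gives the limit of the conditional probability of $\{\pm W_j>n\}$. The histories with $l(k)=l$ have total probability $\bar s_{i,l}$, and the types with $\alpha_{a\leftarrow l}>\alpha_a$ contribute $o(g)$. This proves \eqref{first}.

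As $\delta\downarrow0$, the integral with the minus sign tends to $\E[\max\{-Z_j,0\}^{\alpha_a\beta_j}]$.

\emph{Lower tail.} The event $W_j<-n$ forces $\sigma\ge n/C$ and excludes $D_j(N)$. Apply Lemma~\ref{lem:scale} with $n/C$ in place of $n$. By \eqref{s1}, \eqref{s2} and \eqref{dyadic}, the scales $N\le\epsilon t$ and $N>t/\epsilon$ contribute at most $C\epsilon^{1/2}g$. There are boundedly many other scales. If $\delta$ is small in terms of $\epsilon$, then \eqref{s0} shows that they contribute $o(g)$ on $\{T=\infty\}$. Let $n\to\infty$, then $\delta\downarrow0$, then $\epsilon\downarrow0$. This gives $\P(W_j<-n)\sim G_j(n)$.

\emph{Upper tail.} For large $n$, the events $\{\sigma\le Rn\}$ and $\{T<\infty\}$ are disjoint. For large $R$, Corollary~\ref{cor:ties} with $\mathcal J=\{\{j\}\}$ gives
\[
\P(W_j>n,\ \sigma\le Rn)\sim h_{i,j}(n)\big(1-(\norm{\bar s_j}/R)^{\alpha_j}\big).
\]
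Now consider $\{W_j>n,\ \sigma>Rn,\ T=\infty\}$. The events $D_j(N)$ contribute $O(\bar F_j(Rn))$, by \eqref{s1}. For $a\ne j$, argue as for the lower tail, with \eqref{s3} in place of \eqref{s2}. The only new term is
\[
C\bar F_j(n)\sum_{N>Rn}N\bar F_a(N)=o(\bar F_j(n)).
\]
If $\beta_j=2$, then $Z_j$ is symmetric, and \eqref{first} contributes $G_j(n)$ as $\delta\downarrow0$. If $\beta_j<2$, then $\alpha_a\beta_j>\alpha_j$, so both \eqref{first} and $G_j(n)$ are $o(\bar F_j(n))$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Part (ii)]
\emph{Necessity.} The set $\{w_j<-1\}$ has positive distance from $K_{[d]}$, and $\Lambda_{J,n}$ vanishes on its closure. By part (i), \eqref{ties} therefore forces $G_j=o(\lambda_J)$ for every $j$. The set $\{w_j>1\ \forall j\in J\}$ has positive distance from $K_{\le J}$. If $|J|-1\ge\alpha_a$ for some $a\in J$, the star rooted at $a$ gives this set infinite $\Lambda_{J,n}$-measure, so \eqref{ties} fails.

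\emph{Sufficiency.} Assume \eqref{iff}, and let $A$ have positive distance from $K_{\le J}$. There is $\rho>0$ such that every $x\in A^-$ satisfies one of the following:
\begin{itemize}
\item $w_j(x)<-\rho$ for some $j$;
\item the set $J'=\{j:w_j(x)>\rho\}$ is non-empty, and $J'=J$ or $\alpha(J')>\alpha(J)$.
\end{itemize}
In particular, $u_j>\rho$ for all $j\in J$ on $A^-\cap K_J$. Each $u_a$ appears in $\Lambda_{J,n}$ with a power at most $|J|-1<\alpha_a$, so all the integrals over $A^-$ are finite. Corollary~\ref{cor:ties} applies to $A\cap\{\norm x\le R\}$. It therefore suffices to prove that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\frac{\P(S\in nA,\ \sigma>Rn)}{\lambda_J(n)}=0.
\]

Fix $a$ and put $t=\min_{j\ne a}t_j(n)$, so that $\bar F_a(t)=O(G(n))=o(\lambda_J(n))$. For large $R$ and $N>Rn$, the event $D_a(N)$ implies $W_a>\rho n$. So $j\ne a$ in the first alternative, and $a\in J'$ in the second. Use \eqref{s1} for $N>t$, and use \eqref{s2} and \eqref{s3} for $N\le t$. By \eqref{dyadic}, all terms sum to $O(\bar F_a(t))$, except
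\[
\Sigma=\sum_{Rn<N\le t}N^s\bar F_a(N)\prod_{j\in J'\setminus\{a\}}\bar F_j(n),\qquad s=|J'|-1.
\]
We bound $\Sigma$ with Potter's bounds, in three cases.
\begin{itemize}
\item If $s<\alpha_a$, then $\Sigma\le CR^{-(\alpha_a-s)/2}\lambda_{J'}(n)$, and $\lambda_{J'}=O(\lambda_J)$. By \eqref{iff}, this case includes $J'=J$.
\item If $s=\alpha_a$, then $\Sigma\le n^{o(1)}\lambda_{J'}(n)=o(\lambda_J(n))$, because $\alpha(J')>\alpha(J)$.
\item If $s>\alpha_a$, then $\Sigma\le C\bar F_a(t)\prod_{j\in J'\setminus\{a\}}t\bar F_j(n)\le C\bar F_a(t)$.
\end{itemize}
This proves sufficiency.

The first condition in \eqref{iff} holds if $\alpha(J)<\kappa$ and fails if $\alpha(J)>\kappa$. If the second fails at $a\in J$, then with $\beta=\min_{j\ne a}\beta_j$,
\[
\alpha(J)\ge\alpha_a+(|J|-1)(\beta-1)\ge\alpha_a\beta\ge\kappa.
\]
So $\alpha(J)<\kappa$ implies both conditions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

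For $\theta\in\R^d_+$, let $\P_\theta$ tilt the law of each $B_l$ by $e^{-\theta\cdot x}$. By independence, the new mean matrix has entries $M^\theta_{jl}=M_{jl}-\psi_{j,l}'(\theta_j)\le M_{jl}$, so it is sub-critical. The offspring vectors in a forest with root vector $z$ and total progeny $x$ sum to $x-z$. Multiplying the likelihood ratios gives
\begin{equation}\label{tilt}
\P(S^z=x)=e^{-\Phi_\theta(x)-\theta\cdot z}\,\P_\theta(S^z=x).
\end{equation}

\medskip\noindent\textbf{Upper bound.}
By \eqref{tilt}, $\P(S=x)\le e^{-\Gamma(x)}$. The function $\Gamma$ is lower semicontinuous and homogeneous of degree $1$. It is positive outside $K_{[d]}$, since $\psi_{j,l}(\theta)=o(\theta)$ as $\theta\downarrow0$. By compactness, $\Gamma(x)\ge c\norm x$ on $\widehat A$ for some $c>0$. Hence $\inf_A\Gamma>0$, and for each $\epsilon\in(0,1)$,
\[
\P(S\in nA)\le e^{-(1-\epsilon)n\inf_A\Gamma}\sum_{x\in\Z_+^d}e^{-\epsilon c\norm x}.
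\]

\medskip\noindent\textbf{Lower bound.}
Let $x'\in A^\circ$ with $\Gamma(x')<\infty$. Put $x=x'+\epsilon\sum_j\bar s_j$, with $\epsilon$ so small that $x\in A^\circ$. Since $\psi_{j,l}\ge0$, we have $\Phi_\theta(x)\le\Gamma(x')-\epsilon\norm\theta$. So $\Gamma(x)\le\Gamma(x')$, and the supremum defining $\Gamma(x)$ is attained at some $\theta$. The gradient of $\Phi_\theta(x)$ in $\theta$ is $-y$, where $y=(\mathbf I-M^\theta)x$. Optimality gives $y\ge0$ and $\theta\cdot y=0$.

Fix a small $\eta>0$. By independence and regular variation, the offspring vector $z$ of the root satisfies $z_j/n\in(y_j+\eta,y_j+2\eta]$ for all $j$ with probability at least $n^{-C}$. Uniformly in such $z$, the law of large numbers gives $\P_\theta(\norm{S^z/n-x}\le C\eta)\to1$. On this event, $e_i+S^z\in nA$ and $\Phi_\theta(S^z)+\theta\cdot z\le n(\Gamma(x)+C\eta)$. By \eqref{tilt},
\[
\liminf_{n\to\infty}n^{-1}\log\P(S\in nA)\ge-\Gamma(x')-C\eta.
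\]
Letting $\eta\downarrow0$ completes the proof.\qed

\appendix
\section{Auxiliary Results}

The first lemma is a consequence of Freedman's martingale inequality \cite{Fr}.

\begin{lemma}\label{lem:freedman}
Let $Y$ be a martingale with $Y(0)=0$, increments bounded by $u$ in absolute value, and conditional variances at most $v$. Then for $y>0$,
\[
\P\Big(\max_{k\le N}|Y(k)|\ge y\Big)\le2\Big(\frac{eNv}{uy}\Big)^{y/u}.
\]
\end{lemma}

\begin{lemma}\label{lem:count}
Let $F_1,\dots,F_m\subseteq\Z_+^d$ and $p_a=\max_l\P(B_l\in F_a)$. The probability that there are distinct steps $k_1,\dots,k_m\le N\wedge\sigma$ with $X_{k_a}\in F_a$ for all $a$ is at most $m\,\E[\sigma]N^{m-1}\prod_ap_a$.
\end{lemma}

\begin{proof}
For fixed distinct steps, successive conditioning gives the bound $\P(\sigma\ge\min_ak_a)\prod_ap_a$. Sum over the steps.
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $B\ge0$ have a regularly varying tail $\bar F$ with tail index $\alpha>1$, and put $\psi(\theta)=\log\E e^{-\theta(B-\E B)}$. Then $\psi(1/n)$ is regularly varying with index $-\min\{\alpha,2\}$, and $\psi(1/n)\asymp n^{-2}\E[(B\wedge n)^2]$.
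\end{lemma}

\begin{proof}
If $\E B^2<\infty$, then $\psi(\theta)\sim\theta^2\operatorname{Var}(B)/2$. Otherwise, expanding the logarithm gives
\[
\psi(\theta)\sim\E[e^{-\theta B}-1+\theta B]=\theta\int_0^\infty(1-e^{-\theta y})\bar F(y)\,dy.
\]
By Karamata's theorem, this is asymptotic to a positive multiple of $\bar F(1/\theta)$ if $\alpha<2$, and to $\theta^2\int_0^{1/\theta}y\bar F(y)\,dy$ if $\alpha=2$. Compare with $\E[(B\wedge n)^2]=2\int_0^ny\bar F(y)\,dy$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let Assumptions~\ref{as:sub} and~\ref{as:ind} hold, and let $a\ne j$ and $t=t_{a,j}(n)$. If $z=z(n)$ satisfies $z/t\to ue_a$ with $u>0$, and $z_j=o(n)$, then $w_j(S^z)/n$ converges in law to $u^{1/\beta_j}Z_j$.
\end{lemma}

\begin{proof}
By the law of large numbers, $S^z/t\to u\bar s_a$ in probability. So $\sigma'=\sigma\wedge\lceil Ct\rceil$ equals $\sigma$ with probability tending to $1$, if $C$ is large. Put
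\[
\xi_n=\frac1n\sum_{k\le\sigma'}\big(X_{k,j}-M_{j,l(k)}\big),\qquad\Psi_n(\theta)=\sum_{k\le\sigma'}\psi_{j,l(k)}(\theta/n).
\]
Optional stopping gives $\E e^{-\theta\xi_n-\Psi_n(\theta)}=1$ for $\theta\ge0$. By Lemma~\ref{lem:laplace} and the definition of $t$, the variable $\Psi_n(\theta)$ is uniformly bounded and converges in probability to $u\theta^{\beta_j}$. The same identity at $2\theta$ shows that $e^{-\theta\xi_n}$ is bounded in $L_2$. Hence $\E e^{-\theta\xi_n}\to\exp(u\theta^{\beta_j})$ for all $\theta\ge0$.

The measures $e^{-x}\P(\xi_n\in dx)$ thus have moment generating functions that converge near $0$, so they converge weakly. It follows that $\xi_n$ converges in law to $u^{1/\beta_j}Z_j$. Now use \eqref{identity}.
\end{proof}

\section{A Sparse Network}

This example shows that dropping connectivity changes the rates and not only the constants. Let $d=3$ and $i=1$, and let types $2$ and $3$ have no children. Let $B_1$ have independent coordinates. Suppose that $B=B_{1\leftarrow1}$ has mean $b<1$ and $\P(B>n)\sim cn^{-\alpha}$ with $\alpha>1$. Let the other two coordinates have regularly varying tails $\bar F_2,\bar F_3$ with tail indices $\alpha_2,\alpha_3>1$. Put $s=1/(1-b)$, and let $A$ be a small ball in $\R^3_+$ around $(0,1,1)$.

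Reaching $A$ takes one big jump in coordinate $2$ and one in coordinate $3$. Neither can descend from the children produced by the other jump. So the formula of \cite{BLWZ}, with rate $n\bar F_2(n)\bar F_3(n)$, has limit zero.

In Corollary~\ref{cor:sparse}, the two jumps can sit at one node, at two nodes in a chain, or at the two leaves of a fork. Further nodes or jumps lower the index. The first two shapes have weights $s$ and $2bs^2$. The third has weight $s^3\E[B(B-1);B\le n]$ if $\alpha\ge2$, while for $\alpha<2$ the fork is itself a big jump. With $\mu=\delta_0\otimes\nu_{\alpha_2}\otimes\nu_{\alpha_3}$, we obtain
\[
\frac{\P(S\in nA)}{\bar F_2(n)\bar F_3(n)}\sim
\begin{cases}
\big(s+2bs^2+s^3\E[B(B-1)]\big)\,\mu(A),&\alpha>2,\\[3pt]
2cs^3\mu(A)\log n,&\alpha=2,\\[3pt]
cs^3n^{2-\alpha}\displaystyle\int_0^\infty u^2\mu(A-u\bar s_1)\,\nu_\alpha(du),&1<\alpha<2.
\end{cases}
\]
In the last case, the cluster makes a third big jump that the geometry of $A$ does not require, and the limiting measure is spread over the three-dimensional cone.

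\end{document}
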